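\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\pf{\noindent{\bf Proof. }}
\def\epf{\hfill$\Box$\medskip}
\def\db{\overline\partial}

\begin{document}
\title{A short proof of the test for polyanalyticity on chains of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_t$, $0<t<1$, be a $C^1$-family of circles which tends to two different points as $t\to0$ and $t\to1$. Let $f$ be a continuous function which extends into every $C_t$ with no singularity except a pole of order at most $\nu$ at the center. We show, by comparing two Cauchy integrals, that $\db^{\nu+1}f=0$ in some disc. This gives a short proof of Agranovsky's characterization of polyanalytic functions and removes his condition (*) on the discriminant set. An example shows that the regularity hypothesis in his theorem has to be imposed on $\db^{\nu+1}f$, as it is in his proof, and not on $f$ alone. If the family does not repeat a circle, the characterization holds for all $f\in C^\nu$.
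\end{abstract}

\section{Introduction}\label{S:intro}
An old question of Morera type asks whether a function is analytic if it has analytic extensions from all members of a one-parameter family of closed curves.

For circles and rational or real-analytic functions it was treated by Agranovsky and Globevnik \cite{AG}, and for general curves in the real-analytic category by Agranovsky \cite{A1}. Tumanov \cite{T} settled the case of continuous functions and piecewise $C^3$ families of circles, none lying inside another. A special family of nested circles was considered by Globevnik \cite{G1}.

In \cite{A2} Agranovsky allowed the extensions to have poles at the centers and characterized polyanalytic functions in this way. His families, called chains, are only $C^1$ and may be nested. The proof follows the motion of the zeros and poles of the extensions, by means of a parametric argument principle, and proceeds by induction on the order of the pole. For the chains formed by two pencils of hyperbolic circles or horicycles, Globevnik \cite{G2} proved the result for continuous functions, through a detailed study of the associated CR hypersurfaces.

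Here we give a short proof for general chains. It treats all orders of poles at once, and does not involve the zeros of the extensions or the way in which the circles intersect.

\section{Main results}\label{S:main}
We write $\db=\partial/\partial\overline z$ and $x_+=\max(x,0)$, and denote area measure by $dA$. A function is {\it polyanalytic of order} $\nu$ in an open set if it equals $h_0+\overline zh_1+\dots+\overline z^\nu h_\nu$ with analytic $h_j$. By Weyl's lemma, this is equivalent to $\db^{\nu+1}f=0$ in the sense of distributions.

\subsection{Statements}
Let $c:[0,1]\to\mathbb C$ and $r:[0,1]\to[0,\infty)$ be continuous, with $r(0)=r(1)=0$. Assume that on $(0,1)$ both are $C^1$, that $r>0$ there, and that $c'$ and $r'$ have only finitely many common zeros. The circles $C_t=\{|z-c(t)|=r(t)\}$ form a {\it chain} from $a=c(0)$ to $b=c(1)$. Let $D_t$ be the open disc bounded by $C_t$, and put
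$$\Omega=\bigcup_{0\le t\le1}C_t .$$
By the intermediate value theorem, $\Omega$ contains all the discs $D_t$.

We say that $f\in C(\Omega)$ has {\it property} $(M_\nu)$ if for each $t\in(0,1)$ there is a function $F_t$, equal to $f$ on $C_t$, such that $(z-c(t))^\nu F_t(z)$ is analytic in $D_t$ and continuous in $\overline D_t$. By the maximum principle, this product is then jointly continuous in $(z,t)$.

In \cite{A2} a function is called {\it regular} if it is identically zero, or if its zeros are isolated points and smooth curves, of finite order. We use only one consequence: {\it a regular function which vanishes in a disc vanishes identically.}

\begin{theorem}\label{T:main}
Let $\{C_t\}$ be a chain from $a$ to $b\ne a$, let $\nu\ge0$, and let $f\in C(\Omega)$ have property $(M_\nu)$. Then $f$ is polyanalytic of order $\nu$ in some disc contained in $\Omega$.

If $\db^{\nu+1}f$ is regular, or if $f$ is real-analytic, then $f$ is polyanalytic of order $\nu$ in the whole interior of $\Omega$. It then extends from the boundary of every disc contained in $\Omega$, with at most a pole of order $\nu$ at the center.
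\end{theorem}

The next statement is a supplement and is not used in the proof of Theorem \ref{T:main}.

\begin{theorem}\label{T:injective}
Suppose in addition that $C_s\ne C_t$ for $s\ne t$. Then every $f\in C^\nu(\Omega)$ with property $(M_\nu)$ is polyanalytic of order $\nu$ in the interior of $\Omega$.
\end{theorem}

\subsection{The regularity condition and an example}\label{S:example}
Theorem \ref{T:main} is the main theorem of \cite{A2} with two hypotheses removed. One is the smoothness of $f$. The other is the condition (*) that $a$ and $b$ are not joined by a curve in the {\it discriminant set}. This set is the closure of the set of points $c(t)+r(t)\zeta$, where $\zeta$ is a root, with $|\zeta|<1$, of
$$d(\zeta,t)=\overline{c'(t)}\,\zeta^2+2r'(t)\zeta+c'(t),\qquad d(\cdot,t)\not\equiv0.$$

The regularity hypothesis needs a comment. The statement in \cite{A2} calls $f$ regular, while the proof uses regularity of its $\db$-derivatives, down to $\db^{\nu+1}f$ (see Sections 4 and 5 there). We have stated the hypothesis in the form in which it is used, because with a condition on the zeros of $f$ alone the statement is false.

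\medskip\noindent
{\bf Example.} Let a smooth function $r$ increase from $0$ to $2$ on $[0,1/3]$ and then decrease to $0$, with $r(2/3)=1$. Let $r'$ vanish exactly at $1/3$ and $2/3$, to finite order. Put $c=0$ on $[0,2/3]$ and $c=1-r$ on $[2/3,1]$. This is a chain from $0$ to $1$ with discriminant set $\{0\}$, so (*) holds. The function
$$f(z)=1+(|z|^2-1)_+^{\nu+1}$$
is of class $C^\nu$, has no zeros, and is constant on every $C_t$. It is not real-analytic in $\{|z|<2\}$, and hence is not polyanalytic.

\medskip
Theorem \ref{T:injective} shows that this can happen only when a circle is repeated. For all other chains the statement of \cite{A2} holds with regularity imposed on $f$ alone, or not imposed at all. This covers the three families of circles in Section 2.2 of \cite{A2}.

\subsection{Comments on the proof and plan of the article}
We use Cauchy integrals of the extensions $F_t(z)$ along the curve $t\mapsto w_t(z)$, where $w_t$ is the meromorphic extension of $\overline z$ from $C_t$. The graphs of the $w_t$ are the semiquadrics of \cite{AG}. The integrals are due to Tumanov, and Lemma \ref{L:holomorphic} below is a version of \cite[Lemma 3]{T}, which goes back to Lewy \cite{L}. The use of a line separating two circles also comes from \cite{T}. The adaptation of this method to poles, with polynomials in $w$ in place of constants, appears in \cite{G2}.

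The new steps are the following. We put the singularity of the Cauchy kernel at a distance $\varepsilon$ from $\overline z$, and we cut the chain into pieces, each of which can be left along a ray from a given point $p$. Analytic continuation along the rays shows that the integral is polyanalytic near $p$. For the constant function $1$ the same integral is an integer $N_p$. Since $a\ne b$, the integers $N_p$ and $N_q$ disagree for some nearby $p$ and $q$. As $\varepsilon\to0$, the difference of the two integrals tends to $(N_p-N_q)f$.

The integrals are introduced in Section \ref{S:cauchy} and the rays in Section \ref{S:rays}. Section \ref{S:end} completes the proof of Theorem \ref{T:main}, and Theorem \ref{T:injective} is deduced in Section \ref{S:injective}.

\section{Cauchy integrals along the chain}\label{S:cauchy}
Fix $0<\alpha<\beta<1$ with $\overline D_\alpha\cap\overline D_\beta=\emptyset$, which is possible since $a\neq b$. The curve of centers $\Gamma=c([\alpha,\beta])$ is a compact subset of $\Omega$ of zero area. Writing $c=c(t)$, $r=r(t)$, put
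$$u_t(z)=\frac{(r^2-|z-c|^2)_+}{z-c},\qquad w_t(z)=\overline z+u_t(z).$$
These are continuous functions of $(z,t)$ with values in the Riemann sphere. For $z\in\overline D_t$ we have
\begin{equation}\label{E:w}
|u_t(z)|\ge r-|z-c|,\qquad w_t(z)=\overline c+\frac{r^2}{z-c}.
\end{equation}
The $t$-derivative of the last expression is
$$\dot w_t(z)=\overline{c'}+\frac{2rr'}{z-c}+\frac{r^2c'}{(z-c)^2},\qquad z\in\overline D_t .$$
Outside $\overline D_t$ we set $\dot w_t$, and every product containing it, equal to zero.

On $C_t$, where $z=c+re^{i\theta}$, we have $\dot w_t\,dz=2i\,(r'+\mathrm{Re}(c'e^{-i\theta}))\,|dz|$. The factor in parentheses is the normal velocity of the circle. Hence, for $h\in C(\Omega)$,
\begin{equation}\label{E:transport}
\frac{d}{dt}\int_{D_t}h\,dA=\frac1{2i}\int_{C_t}h\,\dot w_t\,dz .
\end{equation}

Let $E_z=\{t\in(0,1):z\in C_t\}$. We call $z$ {\it exceptional} if the Lebesgue measure $|E_z|$ is positive.

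\begin{lemma}\label{L:exceptional}
If $t$ is a non-isolated point of $E_z$, then $\dot w_t(z)=0$. The set of exceptional points is at most countable.
\end{lemma}
\pf The function $t\mapsto\overline c+r^2/(z-c)$ is constant on $E_z$, which gives the first assertion. For all but finitely many $t$, the equation $\dot w_t(z)=0$ has at most two roots on $C_t$. The sets of non-isolated points of the $E_z$ therefore cover almost every $t$ at most twice, and $\sum_z|E_z|\le2$. \epf

For $J=[s,s']\subset[\alpha,\beta]$ define
$$\Phi_{J,m}(z,w)=\frac1{2\pi i}\int_J\frac{F_t(z)\,\dot w_t(z)}{(w_t(z)-w)^m}\,dt,$$
and consider the open set
$$G_J=\{(z,w)\in\mathbb C^2:\ z\notin\overline D_s\cup\overline D_{s'},\ \ w\ne w_t(z)\mbox{ for all }t\in J\}.$$

\begin{lemma}\label{L:holomorphic}
The function $\Phi_{J,\nu+2}$ is holomorphic in $G_J$, and $\Phi_{J,1}$ is holomorphic in $G_J\cap\{z\notin\Gamma\}$.
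\end{lemma}
\pf Denote the integrand by $H_t(z,w)$. For $m=\nu+2$ the pole of the numerator at $c(t)$ is cancelled by that of the denominator. So in both cases $H_t$ is locally bounded, uniformly in $t$, is holomorphic for $z\in D_t$, and is continuous up to $C_t$. By Lemma \ref{L:exceptional}, at a given point $(z,w)$ it is continuous for all $t$ except the countably many isolated points of $E_z$. Thus $\Phi_{J,m}$ is continuous, by dominated convergence. It is clearly holomorphic in $w$, and it remains to treat $z$.

Fix $w$ and let $\varphi(z)$ be a test function supported in the corresponding slice of the domain. There $w\ne w_s(z)=\overline z$, so $h=\varphi f/(\overline z-w)^m$ is continuous on $\Omega$. Green's formula and (\ref{E:transport}) give
$$\int_J\int_{D_t}H_t\,\db\varphi\,dA\,dt=\int_J\frac1{2i}\int_{C_t}h\,\dot w_t\,dz\,dt=\int_{D_{s'}}h\,dA-\int_{D_s}h\,dA=0,$$
because $\varphi$ vanishes on $D_s\cup D_{s'}$. Hence $\Phi_{J,m}$ is holomorphic in $z$. \epf

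\section{Continuation along rays}\label{S:rays}
In this section $p$ is a non-exceptional point outside $\overline D_\alpha\cup\overline D_\beta$.

\begin{lemma}\label{L:rays}
There are a partition of $[\alpha,\beta]$ into finitely many intervals $J_j=[t_{j-1},t_j]$ and unit vectors $v_j$ such that the ray $R_j=\{p+\lambda v_j:\lambda\ge0\}$ misses the compact set
$$K_j=\overline D_{t_{j-1}}\cup\overline D_{t_j}\cup\{c(t)-r(t)v_j:\ t\in J_j\}.$$
\end{lemma}
\pf Choose $\eta>0$ such that $c(t)\in D_s$ whenever $s,t\in[\alpha,\beta]$ and $|s-t|<\eta$. Let $O=\{t\in[\alpha,\beta]:p\notin\overline D_t\}$. Take for the $t_j$ finitely many points of $O$, including $\alpha$ and $\beta$, such that every point of $O$ is at distance less than $\eta$ from one of them. Then
\begin{equation}\label{E:net}
c(t)\in D_{t_{j-1}}\cup D_{t_j}\qquad\mbox{for }t\in O\cap J_j .
\end{equation}
Each of the discs $\overline D_{t_{j-1}}$, $\overline D_{t_j}$ is seen from $p$ at an angle less than $\pi$. The directions $(c(t)-p)/r(t)$, $t\in E_p$, form a null set, since $|E_p|=0$. So some ray $R_j$ from $p$ misses both closed discs and the set $c(E_p)$. By (\ref{E:net}) it also misses $c(O\cap J_j)$.

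Suppose that $c(t)-r(t)v_j\in R_j$ for some $t\in J_j$. Then $c(t)\in R_j$ and $|c(t)-p|\ge r(t)$, that is, $t\in O\cup E_p$. This contradicts the choice of $R_j$. \epf

Choose $\delta>0$ with $\mathrm{dist}(R_j,K_j)\ge2\delta$ for all $j$, and let $U_p=\{|z-p|<\delta\}$. Let $v_p(t)$ be the step function equal to $v_j$ on $J_j$. For $z\in U_p\setminus\Gamma$ and $0<\varepsilon<\delta/4$ put
$$f_{p,\varepsilon}(z)=\frac1{2\pi i}\int_\alpha^\beta\frac{F_t(z)\,\dot w_t(z)\,dt}{u_t(z)+\varepsilon\overline{v_p(t)}},\qquad
N_p(z)=\frac1{2\pi i}\int_\alpha^\beta\frac{\dot w_t(z)\,dt}{u_t(z)+\varepsilon\overline{v_p(t)}}.$$

\begin{proposition}\label{P:local}
\begin{enumerate}
\item The denominators have modulus at least $\kappa(|u_t(z)|+\varepsilon)$, where $\kappa>0$ does not depend on $z,t,\varepsilon$.
\item The function $f_{p,\varepsilon}$ is polyanalytic of order $\nu$ in $U_p\setminus\Gamma$.
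\item $N_p(z)$ is an integer independent of $\varepsilon$, and
$$\Lambda_p(z)=2\pi iN_p(z)+\int_\alpha^\beta\frac{c'(t)\,dt}{c(t)-z}$$
extends to a continuous branch of $\log\frac{z-c(\beta)}{z-c(\alpha)}$ in $U_p$.
\end{enumerate}
\end{proposition}
\pf 1. We prove the estimate for $t\in J_j$ and all $z\ne c(t)$ in the $\delta$-neighborhood $V_j$ of the ray $R_j$. If $u_t(z)=0$ or $|u_t(z)|\ge\delta/2$, it holds with $\kappa=1/3$. Otherwise $z\in D_t$ and $u_t(z)=|u_t(z)|\,\overline e$, where $e=(z-c)/|z-c|$. By (\ref{E:w}),
$$\delta\le|z-(c-rv_j)|\le|z-c-re|+r|e+v_j|\le\delta/2+r|e+v_j| .$$
The point of a chord of the unit circle nearest to $0$ is its midpoint. Therefore
$$|u_t(z)+\varepsilon\overline v_j|\ge\frac{|e+v_j|}2\,(|u_t(z)|+\varepsilon)\ge\frac{\delta}{4\max r}\,(|u_t(z)|+\varepsilon).$$

2. By this estimate, $(z,\overline z-\varepsilon\overline v_j)\in G_{J_j}$ for all $z\in V_j$. By Lemma \ref{L:holomorphic}, the function $\Phi_{J_j,\nu+2}(z,\overline z-\varepsilon\overline v_j)$ is real-analytic in $V_j$. It vanishes outside $\Omega$, and $V_j$ is connected and unbounded, so it vanishes in all of $V_j\supset U_p$. Now $f_{p,\varepsilon}(z)=\sum_j\Phi_{J_j,1}(z,\overline z-\varepsilon\overline v_j)$, and so
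$$\db^{\nu+1}f_{p,\varepsilon}(z)=(\nu+1)!\sum_j\Phi_{J_j,\nu+2}(z,\overline z-\varepsilon\overline v_j)=0 .$$

3. For $z\in U_p\setminus\Gamma$ the path $t\mapsto u_t(z)$, $t\in J_j$, is Lipschitz, has derivative $\dot w_t(z)$ almost everywhere, and begins and ends at $0$. So $N_p(z)$ is a sum of winding numbers. It is continuous in $\varepsilon$, hence independent of it. Further, $\Lambda_p(z)$ is the sum over $j$ of the increments along $J_j$ of the logarithm of
$$(z-c)(u_t(z)+\varepsilon\overline v_j)=(r^2-|z-c|^2)_++\varepsilon\overline v_j(z-c).$$
The right side is continuous and has no zeros on $U_p\times J_j$, so the increments are continuous in $U_p$. At both ends of $J_j$ it equals $\varepsilon\overline v_j(z-c)$. Hence $e^{\Lambda_p(z)}=(z-c(\beta))/(z-c(\alpha))$. \epf

\section{End of the proof of Theorem \ref{T:main}}\label{S:end}
By Lemma \ref{L:exceptional}, there is a line $L$ which strictly separates $\overline D_\alpha$ from $\overline D_\beta$ and contains no exceptional point. We apply Proposition \ref{P:local} at every $p\in L$.

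The branches $\Lambda_p$ cannot all agree on the intersections $U_p\cap U_q$. If they did, they would define a continuous branch of $\log\frac{z-c(\beta)}{z-c(\alpha)}$ on $L$. It would tend to $0$ at both ends of $L$, since $N_p=0$ outside $\Omega$. But $c(\alpha)$ and $c(\beta)$ lie on opposite sides of $L$, so the logarithm changes by $\pm2\pi i$ along $L$.

Thus there are $p,q\in L$ and an integer $k\ne0$ such that $N_p-N_q=k$ on the nonempty open set $(U_p\cap U_q)\setminus\Gamma$. Let $B$ be a closed disc in this set. It lies in $\Omega$, since $N_p=N_q=0$ outside $\Omega$. On $B$ we have
$$f_{p,\varepsilon}-f_{q,\varepsilon}-kf=\frac1{2\pi i}\int_\alpha^\beta\frac{\varepsilon\,(\overline v_q-\overline v_p)\,(F_t-f)\,\dot w_t}{(u_t+\varepsilon\overline v_p)(u_t+\varepsilon\overline v_q)}\,dt .$$
Since $B$ misses $\Gamma$, the functions $\dot w_t(z)$ and $F_t(z)-f(z)$ are continuous on the compact set $\{(z,t):z\in B\cap\overline D_t,\ \alpha\le t\le\beta\}$. The second vanishes when $z\in C_t$. So $|F_t(z)-f(z)|\le\mu(r-|z-c|)$, where $\mu$ is bounded, nondecreasing, and $\mu(0+)=0$. We use statement 1 of Proposition \ref{P:local} and (\ref{E:w}), and integrate for each $t$ in polar coordinates about $c(t)$, with $x=r-|z-c|$. This gives
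$$\int_B|f_{p,\varepsilon}-f_{q,\varepsilon}-kf|\,dA\le C\int_0^\infty\frac{\varepsilon\,\mu(x)\,dx}{(x+\varepsilon)^2}=C\int_0^\infty\frac{\mu(\varepsilon x)\,dx}{(x+1)^2}\longrightarrow0$$
as $\varepsilon\to0$. Hence $kf$ is a limit in $L^1(B)$ of polyanalytic functions of order $\nu$, and $\db^{\nu+1}f=0$ inside $B$. The first assertion is proved.

If $\db^{\nu+1}f$ is regular, it now vanishes identically. The same holds if $f$ is real-analytic, because the interior of $\Omega$ is connected. Finally, let $\{|z-z_0|\le R\}\subset\Omega$. For $\rho<R$, the substitution $\overline z=\overline z_0+\rho^2/(z-z_0)$ extends $(z-z_0)^\nu f$ analytically from the circle $|z-z_0|=\rho$. By uniform continuity of $f$ we may let $\rho\to R$. \epf

\section{Proof of Theorem \ref{T:injective}}\label{S:injective}
Let $W$ be the largest open subset of $\Omega$ in which $f$ is polyanalytic of order $\nu$. The set $T=\{t\in(0,1):C_t\cap W\ne\emptyset\}$ is open, and it is nonempty by Theorem \ref{T:main}.

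\begin{lemma}\label{L:spread}
Every $\tau\in T$ has a neighborhood $I$ such that $D_s\setminus\overline D_{s'}\subset W$ for all $s,s'\in I$.
\end{lemma}
\pf In an open disc $B\subset W$ centered on $C_\tau$ write $f=P(z,\overline z)$, where $P(z,w)=\sum_{j\le\nu}h_j(z)w^j$. Take an open interval $I\ni\tau$ so small that, for all $t\in I$, the circle $C_t$ meets $B$ and $D_t$ contains a fixed disc $B'\subset B$. Then $F_t=P(z,w_t)$ in $B\cap D_t$, because the two sides agree on a boundary arc.

Let $z_0\in D_s\setminus\overline D_{s'}$. Choose distinct $s_0,\dots,s_\nu\in I$ so close to $s$ that $z_0$ belongs to the convex set $Y=\bigcap_iD_{s_i}\supset B'$. In $Y$ the $w_{s_i}$ are distinct rational functions. Lagrange interpolation gives a polynomial $Q(z,w)$ of degree at most $\nu$ in $w$, with coefficients meromorphic in $Y$, such that $Q(z,w_{s_i})=F_{s_i}$ for all $i$. By uniqueness of interpolation, $Q=P$ for $z\in B'$. Hence $F_t=Q(z,w_t)$ in $Y\cap D_t$ for every $t\in I$, and so $f=Q(z,\overline z)$ on $Y\cap C_t$, away from the poles of the coefficients.

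Every point near $z_0$ lies on a circle $C_t$ with $t$ between $s$ and $s'$. So $\db^\nu f$ is analytic in a punctured neighborhood of $z_0$. Since it is continuous, $z_0\in W$. \epf

Two different circles have at most two common points. Lemma \ref{L:spread} therefore implies that, for $s\in(0,1)\setminus T$,
\begin{equation}\label{E:arc}
\mbox{the closure of }C_s\cap D_t\mbox{ is locally constant in }t\in T .
\end{equation}
Let $J$ be a component of $T$, and let $\Omega_0=\bigcup_tD_t$, a connected open set. We claim that {\it if $J$ has an endpoint $\tau\in(0,1)$, then $\Omega_0=D_\tau$.}

Fix $t^*\in J$. Suppose that $s\notin T$ and $C_s$ crosses $C_\tau$ at two points. Letting $t\to\tau$ within $J$ in (\ref{E:arc}), we see that these points are the ends of the arc $C_s\cap D_{t^*}$. So they form the set $C_\tau\cap C_{t^*}$, which does not depend on $s$. Hence the length $l(t)$ of $C_\tau\cap D_t$ takes at most four values for $t\notin T$. On $T$ it is locally constant, by (\ref{E:arc}) with $s=\tau$. Thus $l$ has countable range. It is continuous on $[0,\tau)$ and on $(\tau,1]$ and vanishes at $0$ and $1$, so $l=0$. Then $\Omega_0$ does not meet $C_\tau$, and the claim follows.

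At most one $\tau$ satisfies $\Omega_0=D_\tau$. So $J$ has $0$ or $1$ as an endpoint, and $\bigcup_{t\in J}D_t=\Omega_0$. Let $z\in\Omega_0\setminus W$, $z\ne a,b$. The function $r(t)-|z-c(t)|$ takes both signs on $J$. By Lemma \ref{L:spread}, each point of $J$ has a neighborhood in which it does not take both. It must therefore vanish on an interval, so $z$ is exceptional. By Lemma \ref{L:exceptional}, $\Omega_0\setminus W$ is countable.

Each point of $\Omega\setminus\Omega_0$ other than $a,b$ is a vertex of an open triangle contained in $\Omega_0$. We may choose these triangles among the translates of a countable family, and the points which use translates of the same triangle, at the same vertex, lie locally on a Lipschitz graph. Thus $\Omega\setminus W$ has $\sigma$-finite length. By Besicovitch's theorem \cite{B}, a function continuous in an open set and analytic off a relatively closed subset of $\sigma$-finite length is analytic in the whole set. Applying it to $\db^\nu f$ in the interior of $\Omega$ completes the proof. \epf

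\section{Concluding remarks}
\begin{itemize}
\item In Sections \ref{S:cauchy}--\ref{S:end} only the circles with $\alpha\le t\le\beta$ were used. So Theorem \ref{T:main} remains true for a $C^1$-family on $[\alpha,\beta]$ with $\overline D_\alpha\cap\overline D_\beta=\emptyset$, if $\Omega$ is taken to be the union of the closed discs. This replacement for the shrinking condition was suggested in the last section of \cite{A2}.
\item For $\nu=0$, Theorem \ref{T:injective} is a test of analyticity for continuous functions on any $C^1$ chain of distinct circles, nested or not. For $\nu>0$ it assumes $f\in C^\nu$, whereas continuity suffices for the special chains of \cite{G2}.
\end{itemize}

\end{document}
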